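\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lo}{\underline v}
\newcommand{\up}{\overline v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Stochastic PDEs with measurable obstacles]{Quasilinear stochastic PDEs with one or two measurable obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the obstacle problem for monotone and coercive quasilinear stochastic PDEs with no regularity assumption on the obstacles. For one obstacle we give a necessary and sufficient condition for existence. Two obstacles are allowed to touch. The proof combines a pathwise penalization with the theory of maximal monotone operators.
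\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be an open subset of $\R^d$, possibly the whole space. This paper concerns the stochastic PDE
\begin{equation}\label{spde}
\begin{split}
du_t={}&\bigl[\tfrac12\Delta u_t+f_t(x,u_t,\nabla u_t)+\dv g_t(x,u_t,\nabla u_t)\bigr]\,dt\\
&+h_t(x,u_t,\nabla u_t)\cdot dB_t+\nu(dt,dx),\qquad u_0=\xi,
\end{split}
\end{equation}
on $[0,T]\times\cO$, with null Dirichlet condition. The reaction $\nu$ is part of the unknown. Given two random functions $\lo\le\up$, one asks, informally, that
\begin{equation}\label{formal}
\lo\le u\le\up,\qquad \nu\le0\ \text{ on }\{u>\lo\},\qquad \nu\ge0\ \text{ on }\{u<\up\}.
\end{equation}
The problem with one obstacle $v$ is the case $\lo=v$, $\up=+\infty$.

Matoussi and Stoica \cite{MS} proved existence and uniqueness for one obstacle in $\R^d$. Their equation is backward, and becomes \eqref{spde} after time reversal. They assume that $v$ is continuous along Brownian paths and that the coefficients are Lipschitz, the constants $\alpha$ of $g$ and $\beta$ of $h$ in the gradient variable satisfying $2\alpha+\beta^2<1$. Denis, Matoussi and Zhang \cite{DMZ1,DMZ2} extended this to general domains and to quasi-continuous obstacles dominated by the solution of a linear stochastic PDE. In \cite{DMZ3} they treated two continuous obstacles, assuming that such a solution lies between them and stays at a fixed positive distance from the lower one. All these results require a contraction condition like the one above. Other classes of operators have been studied for regular obstacles, such as operators with $p$-growth \cite{STVZ} and the Dean--Kawasaki equation \cite{LZ}.

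For deterministic equations, irregular obstacles are much better understood. The weak variational inequality may then have several solutions, and Mignot and Puel \cite{MP} singled out the least one. See also Pierre \cite{Pi} and Lindqvist and Parviainen \cite{LP}. Two measurable obstacles were treated for semilinear equations by Klimsiak and Rozkosz \cite{KRo}, under a separation condition. For backward SDEs, see Peng and Xu \cite{PX} and Klimsiak \cite{Kl}. In \cite{MS} the minimality property is deliberately avoided, as being hard to handle for a stochastic PDE.

Our results improve the stochastic theory in three ways.
\begin{enumerate}
\item \emph{One arbitrary obstacle} (Theorem~\ref{one}). The problem has a unique solution, the least supersolution above $v$, if and only if $v$ is dominated by a random potential. In $\R^d$ this means that the essential supremum of $v^+$ along Brownian paths is square integrable.
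\item \emph{Two measurable obstacles which may touch} (Theorem~\ref{two}). It is enough that an It\^o process, or more generally an It\^o process plus a difference of potentials, lies between them. Under a weaker hypothesis we prove uniqueness, and we show that a solution exists if and only if one exists for the heat equation with the same obstacles.
\item \emph{No Lipschitz or contraction condition.} Both are replaced by the monotonicity and coercivity conditions used for equations without obstacle \cite{KR}. The conclusion fails when the coercivity constant vanishes (Example~\ref{ex1}).
\end{enumerate}
Corollary~\ref{cor} shows that for the obstacles of \cite{MS} our solution is a solution in the sense of that paper. We consider only coefficients of linear growth, and the constraints are imposed almost everywhere, so thin obstacles are not covered.

When the coefficients do not depend on $u$, we solve the problem path by path. The main step is that the two penalizations converge to one limit, in whatever order they are removed. For this we apply to the penalized equation the decoupling used by Bismut \cite{Bi} for Dynkin games. Related convergence results for backward SDEs are in \cite{PX,Kl}. The resulting solution map defines a maximal monotone operator acting on pairs (solution, noise coefficient), and this replaces the Picard iteration. Monotone operators on spaces of processes were used for stochastic PDEs in \cite{BR,BG}.

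\section{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\cO)$, also for vector-valued functions. Let $V=H_0^1(\cO)$, let $\langle\cdot,\cdot\rangle$ be its duality with $V'$, and let $(P_t)$ be the semigroup of $\frac12\Delta$ with Dirichlet condition. Set $Q=[0,T)\times\cO$ and $\cD=C_c^\infty(Q)$, so that test functions need not vanish at $t=0$. The space $K=L^\infty(0,T;L^2(\cO))\cap L^2(0,T;V)$ is normed by
\[
\|w\|_K^2=\esssup_t\|w_t\|^2+\int_0^T\|\nabla w_t\|^2\,dt .
\]
Inequalities between functions are understood almost everywhere.

\subsection{The linear equation}

Let $B$ be a finite or infinite sequence of independent Brownian motions relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Denote by $\cX$, $\cX'$ and $\cY$ the spaces of predictable processes, square integrable on $\Omega\times(0,T)$, with values in $V$, $V'$ and $L^2(\cO;\ell^2)$. Let $\cK$ be the set of $u\in\cX$ with $\E\|u\|_K^2<\infty$.

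A \emph{datum} is a triple $D=(\xi,F,H)\in L^2(\Omega,\mathcal F_0;L^2(\cO))\times\cX'\times\cY$, and $\|D\|$ is its norm in this product. The equation
\[
dZ_t=(\tfrac12\Delta Z_t+F_t)\,dt+H_t\cdot dB_t,\qquad Z_0=\xi,
\]
has a unique solution $Z=\cU(D)\in\cK$. It is continuous in $L^2(\cO)$ and satisfies $\E\|Z\|_K^2\le c\|D\|^2$ (see \cite{KR}). We call $Z$ an \emph{It\^o process}.

We say that $w\in\cX$ is \emph{controlled by} $D$ if, for almost every $t$,
\begin{equation}\label{control}
\E\|w_t\|^2+\E\int_0^t\|\nabla w_s\|^2ds\le\E\|\xi\|^2+\E\int_0^t\bigl(2\langle F_s,w_s\rangle+\|H_s\|^2\bigr)ds .
\end{equation}
By It\^o's formula, $\cU(D)$ satisfies \eqref{control} with equality for every $t$. For a predictable set $A\subset\Omega\times Q$ we put
\[
D[A]=(\xi^+,F,\mathbf 1_AH).
\]
Lemma~\ref{ito} below recalls that $Z^+$ is controlled by $D[Z>0]$.

\subsection{Potentials}\label{pot}

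This subsection is deterministic and essentially classical \cite{MP,Pi}. We give the proofs because we need the statements in this precise form. For $w\in L^2(Q)$ and $\varphi\in\cD$ set
\[
\nu_w(\varphi)=-\int_Qw\,(\partial_t\varphi+\tfrac12\Delta\varphi),\qquad (Gw)_t=\int_0^tP_{t-s}w_s\,ds,\qquad
w^\lambda_t=\int_0^t\lambda e^{-\lambda s}P_sw_{t-s}\,ds .
\]
Then $\nu_{Gk}(\varphi)=\int_Qk\varphi$ and $w^\lambda=G(\lambda(w-w^\lambda))$, and $w^\lambda\to w$ in $L^2(Q)$ as $\lambda\to\infty$. If $w\in K$, the convergence holds in $L^2(0,T;V)$ and $\|w^\lambda\|_K\le\|w\|_K$. For $k,l\in L^2(Q)$, integration by parts gives
\begin{equation}\label{mutual}
\int_Q(k\,Gl+l\,Gk)=\bigl((Gk)_T,(Gl)_T\bigr)+\int_0^T(\nabla Gk,\nabla Gl)\,dt .
\end{equation}
We denote by $e$ the associated seminorm, so that $e(k)^2=2\int_Qk\,Gk$.

\begin{definition}
A \emph{potential} is a function $p\in K$ such that $\nu_p(\varphi)\ge0$ for all nonnegative $\varphi\in\cD$. A \emph{random potential} is an element of $\cK$ which is a.s.\ a potential. A function $r$ on $Q$ is \emph{regulated} if for each $\varepsilon>0$ there are potentials $p,q,\theta$ with $|r-(p-q)|\le\theta$ and $\|\theta\|_K\le\varepsilon$.
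\end{definition}

For a potential, $\nu_p$ is a nonnegative Radon measure on $Q$. Potentials form a convex cone, closed under limits in $L^2(Q)$ of sequences bounded in $K$. Regulated functions form a vector space. Moreover, $r$ is regulated if $|r-r_j|\le\theta_j$, where the $r_j$ are regulated and the $\theta_j$ are potentials tending to $0$ in $K$.

Every $r\in C_c([0,T]\times\cO)$ is regulated. Indeed, if $r$ is smooth, then $r_t=P_tr_0+G(\partial_tr-\frac12\Delta r)_t$ is a difference of potentials. A general $r$ can be approximated by smooth functions with an error at most $\delta\chi$, where $\delta$ is arbitrarily small and $\chi$ is a fixed smooth cutoff, itself dominated by a potential.

\begin{lemma}\label{energy}
Let $p$ be a potential and $l=\lambda(p-p^\lambda)$. Then $p\ge0$, $l\ge0$ and $e(l)\le\|p\|_K$. If $k\in L^2(Q)$ is nonnegative, then $Gk$ is a potential, and
\[
\|Gk\|_K^2\le2e(k)^2,\qquad\int_Qpk\le e(k)\|p\|_K .
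\]
\end{lemma}

\begin{proof}
The inequality $\int_0^T(-\langle\partial_t\varphi,p\rangle+\frac12(\nabla\varphi,\nabla p))\,dt\ge0$ extends to all nonnegative $\varphi\in L^2(0,T;V)$ with $\partial_t\varphi\in L^2(0,T;V')$ and $\varphi_T=0$. This is the usual density argument: shift and mollify in time, interpolate between finitely many times, and approximate the values by nonnegative elements of $C_c^\infty(\cO)$.

For $0\le\psi\in L^2(Q)$ and $\lambda\ge0$, take for $\varphi$ the solution of $-\partial_t\varphi-\frac12\Delta\varphi+\lambda\varphi=\psi$, $\varphi_T=0$. We get $\int_Q(p-p^\lambda)\psi\ge0$, where $p^0=0$. Thus $p\ge0$ and $l\ge0$. Since $Gl=p^\lambda$, we have $e(l)\le\|p^\lambda\|_K\le\|p\|_K$.

The bound on $\|Gk\|_K$ follows from \eqref{mutual} written on $[0,t]$ with $l=k$. Finally, \eqref{mutual} gives $\int_Qkp^\lambda\le e(k)e(l)$, and we let $\lambda\to\infty$.
\end{proof}

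Let $a,b$ be measurable functions on $Q$ with $a^+,b^-\in L^2(Q)$. The values $a=-\infty$ and $b=+\infty$ are allowed. For $n,m\ge0$, let $\Gamma_{n,m}(a,b)$ be the unique solution in $L^2(Q)$ of
\[
w=G\pi(w),\qquad\pi(w)=n(a-w)^+-m(w-b)^+ .
\]
It is the limit of Picard iterates, hence predictable when $a,b$ are. Note the symmetry $\Gamma_{n,m}(a,b)=-\Gamma_{m,n}(-b,-a)$. We write $R_n\psi=\Gamma_{n,0}(\psi,+\infty)$.

\begin{lemma}\label{comp}
The function $\Gamma_{n,m}(a,b)$ is nondecreasing in $a,b,n$ and nonincreasing in $m$. Let $\theta$ be a potential. If $a\le\theta$, then $\Gamma_{n,m}(a,b)\le\theta$. If $b\ge-\theta$, then $\Gamma_{n,m}(a,b)\ge-\theta$. Moreover,
\begin{equation}\label{widen}
|\Gamma_{n,m}(a-\theta,b+\theta)-\Gamma_{n,m}(a,b)|\le\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=G\pi(w)$ and $w'=Gk+p$, where $p$ is a potential and $k\in L^2(Q)$ satisfies $k\ge\pi(w')$. We claim that $w\le w'$. The function $y=w-Gk-p^\lambda$ equals $G(\pi(w)-k-l)$ with $l\ge0$, so $\|y_t^+\|^2\le2\int_0^t(\pi(w)-k,y^+)\,ds$. Letting $\lambda\to\infty$ gives, for almost every $t$,
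\[
\|(w-w')_t^+\|^2\le2\int_0^t\bigl(\pi(w)-\pi(w'),(w-w')^+\bigr)ds\le0 .
\]

The monotonicity statements follow with $p=0$, and the upper bound by $\theta$ with $k=0$, $p=\theta$. Applying the claim to the obstacles $(a-\theta,b+\theta)$, with $w'=\Gamma_{n,m}(a,b)+\theta$, gives one half of \eqref{widen}. The remaining statements follow by symmetry.
\end{proof}

\begin{lemma}\label{red}
Let $\psi^+\in L^2(Q)$ and $k_n=n(\psi-R_n\psi)^+$.
\begin{enumerate}
\item[(i)] If $\psi\le\theta$ for a potential $\theta$, then $e(k_n)\le2\|\theta\|_K$.
\item[(ii)] If $\liminf e(k_n)<\infty$, then $R_n\psi$ increases to the least potential $R\psi$ above $\psi$, and $\|R\psi\|_K^2\le2\liminf e(k_n)^2$.
\item[(iii)] In that case $\nu_{R\psi}(\varphi)=0$ for every $\varphi\in\cD$ with $0\le\varphi\le R\psi-\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemmas \ref{energy} and \ref{comp}, $e(k_n)^2=2\int_Q k_nR_n\psi\le2\int_Q k_n\theta\le2e(k_n)\|\theta\|_K$.

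(ii) By the same lemmas, $p=\sup_nR_n\psi$ is a potential with the stated bound, and it lies below every potential above $\psi$. For $0\le\varphi\in\cD$, the numbers $n\int_Q(\psi-R_n\psi)^+\varphi$ converge to $\nu_p(\varphi)<\infty$. Hence $p\ge\psi$.

(iii) We use a convexity argument that is classical in optimal stopping. Let $p=R\psi$, $j\ge1$ and $p'=R(\psi-j\varphi)$, so that $p'\le p$. The potential $(jp+p')/(j+1)$ dominates $\psi$, hence $p$. Therefore $p'=p$. Write $R_n(\psi-j\varphi)=Gk_n'$. On $\{k_n'>0\}$ we have $j\varphi<\psi\le p$. By (i) and Lemma~\ref{energy},
\[
j\,\nu_p(\varphi)=\lim_n\int_Qj\varphi k_n'\le\sup_n\int_Qpk_n'\le2\|p\|_K^2 .
\]
Now let $j\to\infty$.
\end{proof}

\subsection{Hypotheses}

Throughout, $\xi\in L^2(\Omega,\mathcal F_0;L^2(\cO))$. The coefficients $f,g,h$ are predictable functions of $(t,\omega,x,y,z)$ with values in $\R$, $\R^d$ and $\ell^2$, continuous in $(y,z)\in\R\times\R^d$.

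\medskip\noindent\textbf{Assumption (H).} There are constants $C\ge0$, $\kappa>0$ and a predictable $\rho\in L^2(\Omega\times Q)$ such that, with $\delta$ denoting the increment between any two points $(y,z)$ and $(y',z')$,
\begin{enumerate}
\item[(i)] $|f|+|g|+|h|\le\rho+C(|y|+|z|)$;
\item[(ii)] $2\,\delta f\,\delta y-2\,\delta g\cdot\delta z+|\delta h|^2\le|\delta z|^2+C|\delta y|^2$;
\item[(iii)] $2fy-2g\cdot z+|h|^2\le(1-\kappa)|z|^2+Cy^2+\rho^2$.
\end{enumerate}

\begin{remark}
By Young's inequality, Assumptions (H) and (HD2) of \cite{MS} imply our (H), for any $\kappa<1-2\alpha-\beta^2$. The converse fails already for the linear equation
\[
du=\dv(A\nabla u)\,dt+\sigma\nabla u\cdot dB
\]
with bounded predictable coefficients. There (H) asks only for the pointwise condition $2Az\cdot z-|\sigma z|^2\ge\kappa|z|^2$. The contraction condition instead compares the supremum of $\sigma$ with the infimum of $A$.
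\end{remark}

The obstacles are predictable functions $\lo\le\up$ on $\Omega\times Q$, with $\lo<+\infty$ and $\up>-\infty$. No compatibility with $\xi$ is required. A \emph{separator} is a process
\[
X=\cU(D^0)+p-q,\qquad\lo\le X\le\up,
\]
where $D^0$ is a datum and $p,q$ are random potentials. By Lemma~\ref{ito}, the existence of a separator implies the following condition, which will be assumed only where stated.

\medskip\noindent\textbf{Assumption (HO).}
\begin{enumerate}
\item[(i)] There is a random potential $\Theta_0$ with $\lo\le\Theta_0$ and $\up\ge-\Theta_0$.
\item[(ii)] Almost surely, some regulated function lies between $\lo$ and $\up$.
\end{enumerate}

For instance, (HO)(ii) holds if the obstacles are continuous and satisfy $\lo\le0\le\up$ outside a compact subset of $[0,T]\times\cO$: take the function $\lo\vee(0\wedge\up)$.

\section{Existence and uniqueness for the obstacle problem}

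\subsection{The weak solution}

For $u\in\cX$ define the datum $D^u=(\xi,F^u,H^u)$ by
\[
F^u=f(u,\nabla u)+\dv g(u,\nabla u),\qquad H^u=h(u,\nabla u).
\]
The \emph{reaction} of $u$ is the random distribution $\nu=\nu_{u-\cU(D^u)}$. For each $\varphi\in\cD$ it satisfies, almost surely,
\begin{equation}\label{weak}
\begin{split}
\nu(\varphi)={}&-(\xi,\varphi_0)+\int_0^T\bigl[-(u,\partial_t\varphi)+(\tfrac12\nabla u+g(u,\nabla u),\nabla\varphi)\bigr]dt\\
&-\int_0^T(f(u,\nabla u),\varphi)\,dt-\int_0^T(h(u,\nabla u),\varphi)\cdot dB_t ,
\end{split}
\end{equation}
which is the weak form of \eqref{spde}. We call $u\in\cK$ a \emph{supersolution} if $\nu$ is a.s.\ a nonnegative measure, that is, if $u-\cU(D^u)$ is a random potential.

With two obstacles, $\nu$ need not be a measure. For example, when $\lo=\up=0$ it has to cancel the noise. We therefore express \eqref{formal} through its effect on the energy, in the spirit of Kruzhkov's entropy inequalities: if $\phi\ge\lo$, then $\nu\le0$ on $\{u>\phi\}$, so the reaction cannot increase $(u-\phi)^+$.

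\begin{definition}\label{sol}
An \emph{upper test process} is a process $\phi=\cU(D')+p\ge\lo$, and a \emph{lower test process} is a process $\phi=\cU(D')-p\le\up$. Here $D'$ is any datum and $p$ is any random potential.

A process $u\in\cK$ with $\lo\le u\le\up$ \emph{solves the linear problem with datum $D$} if
\begin{enumerate}
\item[(i)] $(u-\phi)^+$ is controlled by $(D-D')[u>\phi]$ for every upper test process;
\item[(ii)] $(\phi-u)^+$ is controlled by $(D'-D)[\phi>u]$ for every lower test process.
\end{enumerate}
It is a \emph{solution of the obstacle problem} for \eqref{spde} if it solves the linear problem with datum $D^u$.
\end{definition}

If $\phi$ is an It\^o process between the obstacles, the sum of (i) and (ii) is the usual weak variational inequality.

Let $W$ be a Brownian motion in $\R^d$, defined on an auxiliary space and started from Lebesgue measure, and let $\mathbf E$ denote the corresponding integral. When $\cO=\R^d$, we put $w^*=\esssup_{0<t<T}w^+(T-t,W_t)$.

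\begin{theorem}\label{one}
Assume \textup{(H)}. Let $\lo=v$ be any predictable obstacle and let $\up=+\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] the obstacle problem has a solution;
\item[(b)] there is a supersolution above $v$;
\item[(c)] $v$ is dominated by a random potential.
\end{enumerate}
When $\cO=\R^d$, they are also equivalent to
\begin{enumerate}
\item[(d)] $\E\,\mathbf E\,(v^*)^2<\infty$.
\end{enumerate}
Under these conditions the solution $u$ is unique, and it is the least supersolution above $v$. Almost surely, its reaction $\nu$ is a nonnegative Radon measure which vanishes on every open set where $u-v$ is bounded below by a positive constant.
\end{theorem}

\begin{theorem}\label{two}
Assume \textup{(H)} and \textup{(HO)}.
\begin{enumerate}
\item[(i)] The obstacle problem has at most one solution. It has one if and only if it has one when $\xi,f,g,h$ are all zero. This is the case whenever a separator exists.
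\item[(ii)] Let $u$ be the solution, and let $u'$ be the solution for $(\xi',f',g,h,\lo',\up')$, under the same assumptions. If $f\le f'$, $\lo\le\lo'$ and $\up\le\up'$, then for almost every $t$
\[
\E\|(u_t-u_t')^+\|^2\le e^{Ct}\,\E\|(\xi-\xi')^+\|^2 .
\]
\item[(iii)] Almost surely, for all $\varphi\in\cD$,
\[
0\le\varphi\le u-\lo\ \Longrightarrow\ \nu(\varphi)\le0,\qquad 0\le\varphi\le\up-u\ \Longrightarrow\ \nu(\varphi)\ge0 .
\]
\item[(iv)] Let $X$ be a separator. Almost surely, $\nu$ is a signed Radon measure on every open set $A\subset Q$ on which one of $X-\lo$ and $\up-X$ is bounded below by a positive constant.
\end{enumerate}
\end{theorem}

A separator is necessary for the existence of a solution whose reaction is the difference of the measures of two random potentials, because such a solution is itself a separator. In the setting of \cite{DMZ3} a separator exists and (iv) applies with $A=Q$. That paper also represents the two reflecting measures by continuous additive functionals, a finer property which we do not address.

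\begin{corollary}\label{cor}
Let $\cO=\R^d$, let $B$ be finite dimensional and generate the filtration, and let $\xi$ be deterministic. Suppose that $v_0\le\xi$, that $t\mapsto v(T-t,W_t)$ is almost surely continuous, and that $\E\,\mathbf E\sup_t|v(T-t,W_t)|^2<\infty$. Under \textup{(H)}, there is a unique weak solution in the sense of \cite[Definition 4]{MS}, and it is the solution of Theorem~\ref{one}. In particular, $u$ has a quasi-continuous version $\tilde u$, the measure $\nu$ is regular, and $\int(\tilde u-v)\,d\nu=0$.
\end{corollary}

The integrability of the obstacle is not listed among the hypotheses of \cite{MS}, but the estimates there use it. By Theorem~\ref{one}, its one-sided form is necessary.

The proofs use Lemmas \ref{ito}--\ref{closure} of Section~\ref{tech}, which depend only on Section~2 and Definition~\ref{sol}.

\subsection{Penalization of the linear problem}

We begin with the deterministic problem.

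\begin{proposition}\label{det}
Suppose that $a\le r\le b$ for some regulated function $r$.
\begin{enumerate}
\item[(i)] As $n,m\to\infty$, $\Gamma_{n,m}(a,b)$ converges in $L^2(Q)$ to a function $\Gamma=\Gamma(a,b)$, and $a\le\Gamma\le b$.
\item[(ii)] The functions $w_m=\sup_n\Gamma_{n,m}(a,b)$ decrease to $\Gamma$, and
\[
w_m=R(a+q_m)-q_m,\qquad q_m=G\bigl(m(w_m-b)^+\bigr).
\]
\item[(iii)] If $\varphi\in\cD$ and $0\le\varphi\le\Gamma-a$, then $\nu_\Gamma(\varphi)\le0$.
\end{enumerate}
The symmetric statements hold with the roles of $a$ and $b$ exchanged.
\end{proposition}

\begin{proof}
Since $|r|$ is dominated by a potential, Lemma~\ref{comp} bounds all the $|\Gamma_{n,m}(a,b)|$ by one potential.

(i) Assume first that $a\le\bar p-\bar q\le b$ for two potentials $\bar p,\bar q$. Fix $n,m$ and define
\[
p_0=q_0=0,\qquad p_{j+1}=R_n(a+q_j),\qquad q_{j+1}=R_m(p_j-b).
\]
By Lemma~\ref{comp} and induction, $p_j\le\bar p$ and $q_j\le\bar q$, and both functions are nondecreasing in $j$, $n$ and $m$. Their limits $p^{n,m},q^{n,m}$ as $j\to\infty$ satisfy
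\[
p=G\bigl(n(a+q-p)^+\bigr),\qquad q=G\bigl(m(p-q-b)^+\bigr).
\]
Hence $p^{n,m}-q^{n,m}=\Gamma_{n,m}(a,b)$. Both terms are nondecreasing in \emph{both} parameters and are dominated in $L^2(Q)$. So they converge, as $n,m\to\infty$, to functions $p^\infty$ and $q^\infty$.

For $n'\ge n$ we have $p^\infty\ge p^{n',m}\ge R_{n'}(a+q^{n,m})$. Lemma~\ref{red} then gives $p^\infty\ge a+q^{n,m}$, and therefore $p^\infty-q^\infty\ge a$. In the same way $p^\infty-q^\infty\le b$.

In general, given $\varepsilon>0$, choose potentials with $|r-(\bar p-\bar q)|\le\theta$ and $\|\theta\|_K\le\varepsilon$. The first case applies to $(a-\theta,b+\theta)$. Since \eqref{widen} is uniform in $n,m$ and $\varepsilon$ is arbitrary, the family $\Gamma_{n,m}(a,b)$ is Cauchy in $L^2(Q)$. Its limit lies between $a-2\theta$ and $b+2\theta$ for every such $\theta$, hence between $a$ and $b$.

(ii) The sequence $w_m$ is nonincreasing, and its limit is $\Gamma$ by (i). Fix $m$. The potentials $\hat q_n=G(m(\Gamma_{n,m}-b)^+)$ increase to $q_m$, and $\Gamma_{n,m}+\hat q_n=R_n(a+\hat q_n)$. For $j\le n$,
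\[
R_n(a+\hat q_j)\le\Gamma_{n,m}+\hat q_n\le R(a+q_m).
\]
By Lemmas \ref{energy} and \ref{red}, the middle term is bounded in $K$. Its limit $w_m+q_m$ is thus a potential, which lies above each $a+\hat q_j$ and below $R(a+q_m)$. So it equals $R(a+q_m)$.

(iii) We have $\varphi\le w_m-a=R(a+q_m)-(a+q_m)$. By Lemma~\ref{red}(iii), $\nu_{w_m}(\varphi)=-\nu_{q_m}(\varphi)\le0$. Let $m\to\infty$.
\end{proof}

Now assume (HO). Fix a datum $D$ and put
\[
Z=\cU(D),\qquad a=\lo-Z,\qquad b=\up-Z .
\]
By Lemma~\ref{ito}, a regulated function lies a.s.\ between $a$ and $b$, and there is a random potential $\Theta\ge\Theta_0+|Z|$. Define
\[
u^n=Z+\Gamma_{n,n}(a,b),\qquad S(D)=Z+\Gamma(a,b).
\]
Then $u^n=\cU(\xi,F+k_n^+-k_n^-,H)$, where $k_n^+=n(\lo-u^n)^+$ and $k_n^-=n(u^n-\up)^+$. By Lemma~\ref{comp}, $|\Gamma_{n,m}(a,b)|\le\Theta$. Hence $u^n\to S(D)$ almost surely in $L^2(Q)$, and also in $L^2(\Omega\times Q)$. In particular, $S(D)$ is predictable.

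\begin{proposition}\label{lin}
Assume \textup{(HO)}, and let $D,D'$ be data.
\begin{enumerate}
\item[(i)] The linear problem with datum $D$ has a solution if and only if $S(D)\in\cX$. The solution is then $S(D)$.
\item[(ii)] $S(D)-S(D')$ belongs to $\cX$ and is controlled by $D-D'$.
\item[(iii)] Let $S'$ correspond to obstacles $\lo'\ge\lo$, $\up'\ge\up$ satisfying \textup{(HO)}, and let $w=S(D)-S'(D')$. Then $w^+$ is controlled by $(D-D')[w\ge0]$.
\item[(iv)] If $X$ is a separator, then $S(D)\in\cX$ and
\begin{equation}\label{mass}
\sup_n\E\int_Q\bigl((X-\lo)k_n^++(\up-X)k_n^-\bigr)<\infty\qquad(\infty\cdot0=0).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $S(D)\in\cX$, then $S(D)\in\cK$, because $|S(D)|\le|Z|+\Theta$. It is a solution by Lemma~\ref{closure}.

Conversely, let $u$ be a solution. With the notation of Proposition~\ref{det}(ii), put $\phi=Z+w_m$ and $k=m(\phi-\up)^+$, so that $0\le k\le2m\Theta$. Then
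\[
\phi=\cU(\xi,F-k,H)+R(a+q_m)\ge\lo .
\]
The last term is predictable, and by Lemma~\ref{red} its norm in $K$ is at most $\sqrt8\,\|\Theta+q_m\|_K$. So $\phi$ is an upper test process, and Definition~\ref{sol} gives
\[
\E\|(u_t-\phi_t)^+\|^2\le2\,\E\int_0^t\bigl(k,(u-\phi)^+\bigr)ds .
\]
The right-hand side is zero, since $\phi>\up\ge u$ wherever $k>0$. Hence $u\le Z+w_m$ for every $m$, and so $u\le S(D)$. By symmetry, $u\ge S(D)$.

(ii), (iii) Let $w^n$ be the difference of the two penalized solutions. It is an It\^o process. In (ii), the difference of the penalty terms has the sign opposite to $w^n$, so $w^n$ is controlled by $D-D'$. In (iii), that difference is nonpositive on $\{w^n>0\}$, so $(w^n)^+$ is controlled by $(D-D')[w^n>0]$, by Lemma~\ref{ito}. Both statements now follow from Lemma~\ref{limit}.

(iv) Let $X=\cU(D^0)+p-q$, and let $F^0$ be the second component of $D^0$. Put $l=\lambda(p-p^\lambda)$, $l'=\lambda(q-q^\lambda)$ and
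\[
w=u^n-\cU(D^0)-p^\lambda+q^\lambda .
\]
This is the It\^o process with datum $D-D^0+(0,k_n^+-k_n^--l+l',0)$. By Lemma~\ref{ito}, $|w|$ is bounded by a random potential $\Theta'$ that does not depend on $n$ or $\lambda$. Lemma~\ref{energy} gives
\[
\int_Q|w|(l+l')\le\|\Theta'\|_K\bigl(\|p\|_K+\|q\|_K\bigr).
\]
Write It\^o's formula for $\E\|w_T\|^2$ and let $\lambda\to\infty$. With $c$ independent of $n$, we obtain
\[
\E\int_0^T\|\nabla(u^n-X)\|^2dt+2\,\E\int_Q(X-u^n)(k_n^+-k_n^-)\le c+2\|F-F^0\|_{\cX'}\|u^n-X\|_{\cX}.
\]
Now $(X-u^n)k_n^+\ge(X-\lo)k_n^+\ge0$ and $(u^n-X)k_n^-\ge(\up-X)k_n^-\ge0$. Since $u^n$ is bounded in $L^2(\Omega\times Q)$, it follows that $u^n$ is bounded in $\cX$ and that \eqref{mass} holds.
\end{proof}

\subsection{The nonlinear problem}

For $u,u'\in\cX$ and $w=u-u'$, condition (H)(ii) gives
\begin{align}
2\langle F^u-F^{u'},w\rangle+\|H^u-H^{u'}\|^2&\le\|\nabla w\|^2+C\|w\|^2,\label{mon}\\
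2\langle F^u-F^{u'},w^+\rangle+\|\mathbf 1_{\{w\ge0\}}(H^u-H^{u'})\|^2&\le\|\nabla w^+\|^2+C\|w^+\|^2.\label{tmon}
\end{align}
In \eqref{tmon} we used that $\nabla u=\nabla u'$, and hence $H^u=H^{u'}$, almost everywhere on $\{w=0\}$.

\begin{proof}[Proof of Theorem~\ref{two}]
By Proposition~\ref{lin}(i), $u$ is a solution if and only if $u\in\cX$ and $u=S(D^u)$.

\emph{Comparison and uniqueness.} Apply Proposition~\ref{lin}(iii) to the data of $u$ and $u'$. The term containing $(f-f')(u',\nabla u')$ is nonpositive, so \eqref{tmon} gives
\[
\E\|(u_t-u'_t)^+\|^2\le\E\|(\xi-\xi')^+\|^2+C\int_0^t\E\|(u_s-u'_s)^+\|^2ds .
\]
Gronwall's lemma proves (ii), and uniqueness follows.

\emph{Existence.} By Proposition~\ref{lin}(ii), either $S(D)\in\cX$ for every $D$, or for none. The first alternative holds if the problem has a solution for some coefficients, and also if there is a separator. To prove (i), we assume this alternative and construct a solution.

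Let $\gamma=C+1$. Equip $\cX$ and $\cY$ with the scalar products
\[
[u,u']=\E\int_0^Te^{-\gamma t}\bigl(\gamma(u,u')+(\nabla u,\nabla u')\bigr)dt,\qquad
[H,H']=\E\int_0^Te^{-\gamma t}(H,H')\,dt,
\]
and write $|\cdot|$ for the corresponding norms. Define the isomorphism $J:\cX'\to\cX$ by $[JF,u]=\E\int_0^Te^{-\gamma t}\langle F,u\rangle\,dt$. On the Hilbert space $\cX\times\cY$, consider the multivalued operator $M$ and the map $N$ given by
\begin{align*}
M(u,H)&=\{(2JF-u,\,H):\ F\in\cX',\ u=S(\xi,F,H)\},\\
N(u,H)&=(u-2JF^u,\ H-2H^u).
\end{align*}
If $-N(u,H)\in M(u,H)$, then $F=F^u$ and $H=H^u$, so $u=S(D^u)$ is a solution. It remains to check the hypotheses of Lemma~\ref{browder} in the Appendix.

Take two points of the graph of $M$, and denote differences by $\delta$. By Proposition~\ref{lin}(ii), for almost every $t$,
\[
\E\|\delta u_t\|^2\le I(t):=\E\int_0^t\bigl(2\langle\delta F,\delta u\rangle+\|\delta H\|^2-\|\nabla\delta u\|^2\bigr)ds .
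\]
In particular $I(T)\ge0$, and an integration by parts gives
\[
\int_0^Te^{-\gamma t}I'(t)\,dt\ge\gamma\int_0^Te^{-\gamma t}\,\E\|\delta u_t\|^2dt .
\]
This says that $[2J\delta F-\delta u,\delta u]+|\delta H|^2\ge0$, so $M$ is monotone. The range of $\mathrm{Id}+M$ consists of all pairs $(2JF,2H)$, so it is the whole space.

By (H)(i) and the continuity of the coefficients, $N$ is continuous and has linear growth. Completing a square, we find
\[
[\delta N,(\delta u,\delta H)]=\Bigl(|\delta u|^2-2[J\delta F^u,\delta u]-|\delta H^u|^2\Bigr)+|\delta H-\delta H^u|^2,
\]
which is nonnegative by \eqref{mon}. The same computation, with (H)(iii), gives
\[
[N(u,H),(u,H)]\ge\E\int_0^Te^{-\gamma t}\bigl(\|u\|^2+\kappa\|\nabla u\|^2-\|\rho\|^2\bigr)dt+|H-H^u|^2 .
\]
Since $|H|^2\le2|H-H^u|^2+c(1+|u|^2)$, the map $N$ is coercive. This proves (i).

\emph{The reaction.} Take $D=D^u$, so that $u-Z=\Gamma(a,b)$. Statement (iii) is then Proposition~\ref{det}(iii) together with its symmetric form.

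For (iv), Fatou's lemma shows that, for almost every $\omega$, the integrals in \eqref{mass} are bounded along a subsequence depending on $\omega$. Suppose that $X-\lo$ is bounded below by a positive constant on $A$. A further subsequence of $k_n^+\,dt\,dx$ converges vaguely on $A$ to a finite measure $\mu$. Since $\nu=\lim(k_n^+-k_n^-)$ in the sense of distributions, $\mu-\nu$ is a nonnegative distribution on $A$, hence a Radon measure. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
(b)$\Rightarrow$(c) follows from Lemma~\ref{ito}(ii). If (c) holds, the dominating potential is a separator. Theorem~\ref{two} then gives (a) and uniqueness.

(a)$\Rightarrow$(b). Let $u$ be a solution and $w=u-\cU(D^u)$. Since $\up=+\infty$, the It\^o process $\phi=\cU(D^u)+w^\lambda$ is a lower test process. Its datum is $D^u+(0,\lambda(w-w^\lambda),0)$. Therefore
\[
\E\|(w^\lambda_t-w_t)^+\|^2\le2\lambda\,\E\int_0^t\bigl(w-w^\lambda,(w^\lambda-w)^+\bigr)ds\le0 .
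\]
Thus $w^\lambda=G(\lambda(w-w^\lambda))$ is a potential, and so is its limit $w\in\cK$. This shows that $u$ is itself a supersolution.

Any supersolution $u'\ge v$ is an upper test process with datum $D^{u'}$. Definition~\ref{sol}(i), \eqref{tmon} and Gronwall's lemma give $u\le u'$. The last assertion of the theorem follows from Theorem~\ref{two}(iii) and $\nu\ge0$.

(c)$\Leftrightarrow$(d). Let $\cO=\R^d$. For $0\le k\in L^2(Q)$, put $A_t=\int_0^tk(T-s,W_s)\,ds$. By the Markov property and the invariance of Lebesgue measure,
\[
(Gk)(T-t,W_t)=\mathbf E\bigl[A_T-A_t\mid W_s,\ s\le t\bigr],\qquad\mathbf EA_T^2=2\int_Qk\,Gk=e(k)^2 .
\]
Doob's inequality, applied for almost every starting point, gives $\mathbf E((Gk)^*)^2\le4e(k)^2$. For a potential $p$, apply this to $p^\lambda$ and use Lemma~\ref{energy} and Fatou's lemma. We get $\mathbf E(p^*)^2\le4\|p\|_K^2$, so (c) implies (d).

Conversely, (d) implies $v^+\in L^2(\Omega\times Q)$. Take $k=n(v-R_nv)^+$. Since $R_nv\le v$ on $\{k>0\}$,
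\[
e(k)^2\le2\int_Qkv^+\le2\,\mathbf E[v^*A_T]\le2\bigl(\mathbf E(v^*)^2\bigr)^{1/2}e(k).
\]
By Lemma~\ref{red}(ii), $Rv$ is a random potential above $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (d) holds. We use \cite[Theorem 4]{MS} only for square integrable coefficients that do not depend on $(y,z)$. In that case it gives a unique weak solution, constructed in \cite[Section 3.2]{MS} as the limit of the penalized solutions. With our notation, this limit is $S(D)$. Freezing the coefficients, we see that $u\in\cX$ is the first component of a weak solution in the sense of \cite{MS} if and only if $u=S(D^u)$.
\end{proof}

\subsection{On the hypotheses}

The notion of solution in \cite{MS} cannot be kept for all obstacles. Take null data and $v=\mathbf 1_{\{t\ge t_0\}}\chi$, where $0<t_0<T$ and $0\le\chi\in C_c^\infty(\cO)$, $\chi\ne0$. The least supersolution vanishes before $t_0$ and is at least $\chi$ afterwards, so it is not continuous in time. The next two examples show that neither (H)(iii) nor (HO)(ii) can be dropped.

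\begin{example}\label{ex1}
Let $\cO=\R^d$, let $B$ be $d$-dimensional, and take $v=0$, $f=0$, $g=-\alpha z$, $h=\beta z$, with $2\alpha+\beta^2=1$. Then (H)(i) holds, (H)(ii) holds with $C=0$, and (H)(iii) holds with $\kappa=0$. Let $0\le\xi\in L^2\setminus H^1$ be deterministic, and suppose that $u$ is a solution.

For $0\le\xi'\in C_c^\infty$, the process $u_t'=\xi'(\cdot+\beta B_t)$ solves \eqref{spde} with $\nu=0$. It is both an upper and a lower test process. By \eqref{tmon}, $\E\|u_t-u_t'\|^2\le\|\xi-\xi'\|^2$ for almost every $t$. Letting $\xi'\to\xi$ gives $u_t=\xi(\cdot+\beta B_t)$, which is not in $H^1$. So there is no solution.
\end{example}

\begin{example}\label{ex2}
Let $f,g,h$ be zero, and let $\chi,t_0$ be as above. Put
\[
\lo_t=\up_t=\sin\Bigl(\frac1{t_0-t}\Bigr)\chi\quad(t<t_0),\qquad\lo_t=-\infty,\quad\up_t=+\infty\quad(t\ge t_0),
\]
and $\xi=\lo_0$. Condition (HO)(i) holds. Given $c\in[-1,1]$, choose $t_n\uparrow t_0$ with $\lo_{t_n}=c\chi$. Let $u^n=\lo$ on $[0,t_n]$ and $u^n_t=cP_{t-t_n}\chi$ afterwards. Then $u^n=\cU(\xi,k_n,0)$, where $k_n$ vanishes outside $\{u^n=\lo=\up\}$. By Lemma~\ref{closure}, the limit, equal to $\lo$ before $t_0$ and to $cP_{t-t_0}\chi$ afterwards, is a solution. Hence there is a continuum of solutions, although elements of $\cK$ lie between the obstacles.
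\end{example}

\section{Technical lemmas}\label{tech}

Part (i) of the next lemma is standard. Part (ii) is the estimate of \cite[Lemma 3]{DMZ1}.

\begin{lemma}\label{ito}
Let $Z=\cU(D)$.
\begin{enumerate}
\item[(i)] $Z^+$ is controlled by $D[Z>0]$.
\item[(ii)] There is a random potential $\Theta\ge|Z|$ with $\E\|\Theta\|_K^2\le c\|D\|^2$, where $c$ depends only on $T$.
\item[(iii)] Almost every path of $Z$ is regulated.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an It\^o process has finite rank if it takes its values in a fixed finite-dimensional subspace of $C_c^\infty(\cO)$. We first show that the data of such processes are dense.

We have $P_\varepsilon Z=\cU(P_\varepsilon D)$, and $P_\varepsilon D\to D$ as $\varepsilon\to0$. The initial value, the drift and the diffusion coefficient of $P_\varepsilon Z$ are square integrable for the norm of $V$. Choose an orthonormal basis of $V$ contained in $C_c^\infty(\cO)$, and let $\Pi_j$ be the orthogonal projection onto the span of its first $j$ elements. Then $\Pi_jP_\varepsilon Z$ is an It\^o process of finite rank, and its datum tends to $P_\varepsilon D$ as $j\to\infty$.

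(i) Let $\eta\in C^2(\R)$ satisfy $\eta(0)=\eta'(0)=0$ and $0\le\eta''\le2$. If $Z$ has finite rank, the scalar It\^o formula at each point $x$ gives
\[
\E\int_\cO\eta(Z_t)=\E\int_\cO\eta(\xi)+\E\int_0^t\Bigl(\langle F,\eta'(Z)\rangle+\frac12\int_\cO\eta''(Z)\bigl(|H|^2-|\nabla Z|^2\bigr)\Bigr)ds .
\]
The map $Z\mapsto\eta'(Z)$ is continuous on $\cX$, so the formula extends to all $Z$ by density. Now let $\eta''$ increase to $2\cdot\mathbf 1_{(0,\infty)}$.

(ii) Put $k_n=n(Z-R_nZ)^+$ and $w=R_nZ-Z=\cU(-\xi,k_n-F,-H)$. Since $k_nw\le0$, It\^o's formula and Gronwall's lemma give
\[
\E\|w_T\|^2+\E\int_0^T\|\nabla w\|^2dt\le c\|D\|^2 .
\]
The same bound holds for $Z$, hence $\E\,e(k_n)^2\le c\|D\|^2$. By Fatou's lemma and Lemma~\ref{red}(ii), $RZ$ is a random potential with the required bound. Take $\Theta=RZ+R(-Z)$.

(iii) Choose $Z^j=\cU(D^j)$ of finite rank with $\|D-D^j\|\le2^{-j}$. The paths of $Z^j$ belong to $C_c([0,T]\times\cO)$, so they are regulated. By (ii), $|Z-Z^j|\le\Theta_j$ with $\sum_j\E\|\Theta_j\|_K^2<\infty$. Thus $\|\Theta_j\|_K\to0$ almost surely.
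\end{proof}

\begin{lemma}\label{limit}
Let $w^n\in\cX$ converge to $w$ in $L^2(\Omega\times Q)$.
\begin{enumerate}
\item[(i)] If each $w^n$ is controlled by $D$, then $w\in\cX$ and $w$ is controlled by $D$.
\item[(ii)] Suppose that $(w^n)^+$ satisfies \eqref{control} for $D[w^n>0]$, up to an additive constant $\varepsilon_n\to0$. Then $w^+\in\cX$ and $w^+$ is controlled by $D[w\ge0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y^n=w^n$ in case (i) and $y^n=(w^n)^+$ in case (ii), and let $y$ be the limit. Letting $t\uparrow T$ in \eqref{control} shows that $y^n$ is bounded in $\cX$. So $y^n\to y$ weakly in $\cX$. Along a subsequence, $w^n\to w$ almost everywhere and $\E\|y^n_t\|^2\to\E\|y_t\|^2$ for almost every $t$. The gradient term is weakly lower semicontinuous, and the term containing $F$ converges. In case (ii), apply also Fatou's lemma with $\limsup\mathbf 1_{\{w^n>0\}}\le\mathbf 1_{\{w\ge0\}}$.
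\end{proof}

\begin{lemma}\label{closure}
Let $u^n=\cU(\xi,F+k_n,H)$, where $k_n\in L^2(\Omega\times Q)$ is predictable and satisfies $k_n\le0$ on $\{u^n>\lo\}$ and $k_n\ge0$ on $\{u^n<\up\}$. Suppose that $u^n\to u$ in $L^2(\Omega\times Q)$, with $u\in\cK$ and $\lo\le u\le\up$. Then $u$ solves the linear problem with datum $D=(\xi,F,H)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider an upper test process $\phi=\cU(D')+p$. The process $w^n=u^n-\cU(D')-p^\lambda$ is the It\^o process with datum
\[
D-D'+\bigl(0,\ k_n-\lambda(p-p^\lambda),\ 0\bigr),
\]
and $p-p^\lambda\ge0$. Wherever $k_n>0$ we have $u^n\le\lo\le\phi$, and so $(w^n)^+\le p-p^\lambda$. By Lemma~\ref{ito}(i), $(w^n)^+$ satisfies \eqref{control} for $(D-D')[w^n>0]$, up to the error $2\,\E\int_Q|k_n|(p-p^\lambda)$. Choose $\lambda=\lambda_n\ge n$ so large that this error is at most $1/n$. Lemma~\ref{limit}(ii) shows that $(u-\phi)^+$ is controlled by $(D-D')[u\ge\phi]$.

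To replace $\{u\ge\phi\}$ by $\{u>\phi\}$, fix a deterministic potential $\vartheta>0$, for instance $Gk$ with $k>0$. Apply the result to the upper test process $\phi+\varepsilon\vartheta$. Since $\{u\ge\phi+\varepsilon\vartheta\}\subset\{u>\phi\}$, the process $(u-\phi-\varepsilon\vartheta)^+$ is controlled by $(D-D')[u>\phi]$. Let $\varepsilon\to0$ and use Lemma~\ref{limit}(i).
\end{proof}

\section*{Appendix}

We used the following form of the theorems of Minty and Browder.

\begin{lemma}\label{browder}
Let $M$ be a multivalued monotone operator on a real Hilbert space such that $\mathrm{Id}+M$ is onto. Let $N$ be an everywhere defined, continuous and monotone map. Suppose that $|Nx|\le c(1+|x|)$ and $[Nx,x]\ge c'|x|^2-c$ for some constants $c,c'>0$. Then there is $x$ with $-Nx\in Mx$.
\end{lemma}

Indeed, $M$ and $N$ are maximal monotone, and so is $M+N$, because $N$ is everywhere defined. For $x_0$ in the domain of $M$ and $x^*\in Mx$, we have $[x^*+Nx,x-x_0]\ge c'|x|^2-c''(1+|x|)$. A coercive maximal monotone operator is onto. These facts are proved in \cite[Chapter II]{Br}.

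\end{document}
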